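\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The inverse eigenvalue problem of a trivially perfect graph]{The inverse eigenvalue problem of a trivially perfect graph is a pebbling problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse eigenvalue problem for trivially perfect graphs, a class that contains all threshold graphs. A multiset of real numbers is the spectrum of a symmetric matrix associated with such a graph if and only if its ordered multiplicities are produced by a pebbling rule on the rooted forest that represents the graph. In particular, the spacing of the eigenvalues plays no role, and realizability can be decided in polynomial time when the number of distinct eigenvalues is bounded.
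\end{abstract}

\maketitle

\section{Introduction}

For a simple graph $G$ on an $n$-element vertex set $V$, let $S(G)$ be the set of real symmetric matrices $M$, indexed by $V$, in which an off-diagonal entry $M_{uv}$ is nonzero exactly when $u$ and $v$ are adjacent. The diagonal is unrestricted. The \emph{inverse eigenvalue problem} of $G$ asks for all multisets that occur as the spectrum $\Spec(M)$ of some $M\in S(G)$. We write
$$\Spec(M)=\{\lambda_1^{[m_1]},\ldots,\lambda_q^{[m_q]}\},\qquad \lambda_1<\cdots<\lambda_q,$$
and call $(m_1,\ldots,m_q)$ the \emph{ordered multiplicity list} of $M$. The least possible value of $q$ is denoted by $q(G)$. The graph is \emph{spectrally arbitrary} if every ordered multiplicity list that occurs in $S(G)$ occurs with every choice of $\lambda_1<\cdots<\lambda_q$.

This problem has a large literature, which is surveyed by Hogben, Lin and Shader~\cite{HLS}, but complete solutions are rare. They are known, for instance, for paths~\cite{Hochstadt}, cycles~\cite{Ferguson}, complete graphs~\cite{complete}, generalized stars~\cite{stars}, lollipop and barbell graphs~\cite{block} and graphs with at most five vertices~\cite{minors}. Johnson and Wakhare~\cite{JW} settled the case of linear trees, and showed that these trees are spectrally arbitrary. This property should not be taken for granted. Barioli and Fallat~\cite{BF} found a tree whose eigenvalues may be forced to satisfy a linear equation, and Fallat et al.~\cite{spectacular} found trees whose eigenvalues may be determined up to shifting and scaling. The graph $K_{3,3}$ is not spectrally arbitrary either~\cite{six}.

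For threshold graphs and their relatives, attention has centered on the parameter $q(G)$, following Fallat and Mojallal~\cite{FM}. Allem, Hoppen, Lazzarin, Sibemberg and Tura~\cite{AHLST} proved that every threshold graph has a matrix whose eigenvalues lie in $\{-\lambda,0,\lambda,2\lambda\}$, where $\lambda\neq0$ is arbitrary. Breen, Fallat and Parenteau~\cite{BFP} gave a new approach to the bound $q(G)\le4$, and Allem, F\"urer, Hoppen, Sibemberg and Trevisan~\cite{cographs} extended this bound to cographs. These results produce particular spectra. As far as we know, the set of all spectra has not been determined even for threshold graphs.

Here we determine it for the larger class of \emph{trivially perfect graphs}, the graphs with no induced $P_4$ or $C_4$. Each of them is the graph $G(F)$ of a rooted forest $F$ on $V$, in which two vertices are adjacent when one is a descendant of the other. Let $F_v$ be the set formed by $v$ and its descendants. A \emph{pebbling} of $F$ is a sequence $\emptyset=X_0,X_1,\ldots,X_N=V$ of subsets of $V$ such that
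\begin{itemize}
\item[(P1)] $|X_i\cap F_v|\ge|X_{i-1}\cap F_v|$ for every $i$ and every vertex $v$;
\item[(P2)] whenever $c$ is a child of $v$, there is an $i$ with $v\in X_{i-1}\setminus X_i$ and $c\in X_i\setminus X_{i-1}$.
\end{itemize}
The \emph{gain} of step $i$ is $|X_i|-|X_{i-1}|$, and the \emph{gain list} of the pebbling is the sequence of its positive gains, in the order in which they occur. Our main result is the following.

\begin{theorem}\label{main}
Let $F$ be a rooted forest, let $\lambda_1<\cdots<\lambda_q$ be real numbers and let $m_1,\ldots,m_q$ be positive integers. There is a matrix $M\in S(G(F))$ with $\Spec(M)=\{\lambda_1^{[m_1]},\ldots,\lambda_q^{[m_q]}\}$ if and only if $(m_1,\ldots,m_q)$ is the gain list of a pebbling of $F$. In particular, every trivially perfect graph is spectrally arbitrary.
\end{theorem}

The examples mentioned above show that the last assertion extends neither to cographs nor to chordal graphs.

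The proof resembles the method of~\cite{AHLST}. There, twin vertices of equal weight are merged, which splits off eigenvalues, and the weights are arranged so that the merging can be repeated until the graph is exhausted. Our reduction acts on eigenvectors instead of vertices, and we allow several eigenvalues to take part in each step. This turns out to account for every spectrum. The price is that an entry of the resulting matrix is a sum of many terms, and the main work is to show that they do not cancel.

The proof gives explicit formulas for the matrix, in terms of parameters for which almost every choice works. Theorem~\ref{main} also has the following consequences. Part (c) establishes, for trivially perfect graphs, the property called Property~C in~\cite{AHLST}.

\begin{corollary}\label{cor:main}
Let $G$ be a trivially perfect graph on $n\ge2$ vertices.
\begin{itemize}
\item[(a)] Whether a multiset with $q$ distinct elements is the spectrum of a matrix in $S(G)$ can be decided in time $n^{O(q)}$. When $q$ is unrestricted, this problem belongs to \textup{NP}.
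\item[(b)] The number $q(G)$ can be computed in polynomial time.
\item[(c)] If $G_1,\ldots,G_s$ are the components of $G$, then $q(G)=\max_iq(G_i)$.
\end{itemize}
\end{corollary}

Section~\ref{sec:rep} recalls the forest representation. In Section~\ref{sec:peb} we translate pebblings into systems of interlacing sets, and in Section~\ref{sec:red} we show that every matrix reduces to such a system. The converse, and with it Theorem~\ref{main}, is proved in Section~\ref{sec:proof}. Section~\ref{sec:alg} contains the algorithm and an explicit solution for complete split graphs, and Section~\ref{sec:final} lists some questions that remain open.

\section{Representations of Trivially Perfect Graphs}\label{sec:rep}

A \emph{rooted forest} is a forest with one root in each component. We write $u\prec v$ if $u$ is a descendant of $v$ different from $v$, and we call a vertex without children a \emph{leaf}. The graphs $G(F)$ are exactly the graphs with no induced $P_4$ or $C_4$, see Wolk~\cite{Wolk} and Golumbic~\cite{Golumbic}. Equivalently, they are the graphs built from single vertices by taking disjoint unions and adding dominating vertices. A forest $F$ is found in polynomial time by choosing a dominating vertex of each component as a root, deleting the roots, and repeating.

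A threshold graph is built by adding one vertex at a time, either isolated (recorded by $0$) or dominating (recorded by $1$). To obtain its forest, let the parent of each vertex be the first dominating vertex added after it, if there is one. For the sequence $001110011$, for example, the vertices $9,8,5,4,3$ form a path that starts at the root $9$, the leaves $6$ and $7$ are children of $8$, and the leaves $1$ and $2$ are children of $3$.

Given a symmetric matrix $M$ whose off-diagonal nonzero entries lie on edges of $G(F)$, let $M_v$ be its principal submatrix on $F_v$. If $c_1,\ldots,c_d$ are the children of $v$, then
\begin{equation}\label{eq:block}
M_v=\begin{pmatrix}M_{vv}&b_v^T\\ b_v&B_v\end{pmatrix},\qquad B_v=M_{c_1}\oplus\cdots\oplus M_{c_d}.
\end{equation}
The matrix $M$ is the direct sum of the matrices $M_r$ over the roots $r$, and it belongs to $S(G(F))$ if and only if no vector $b_v$ has a zero entry. Vectors indexed by a subset of $V$ will be extended by zeros whenever convenient.

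\section{Pebblings and Interlacing Systems}\label{sec:peb}

We think of $X_i$ as the set of vertices that hold a pebble after step $i$. This step \emph{fills} the vertices of $X_i\setminus X_{i-1}$ and \emph{vacates} those of $X_{i-1}\setminus X_i$. It \emph{crosses} the edge between $v$ and its child $c$ if it vacates $v$ and fills $c$. Thus (P1) says that no subtree ever loses pebbles, and (P2) says that every edge of $F$ is crossed.

For finite sets $P,Z\subset\R$, we say that $P$ \emph{interlaces} $Z$ if $P=\{p_0,\ldots,p_k\}$ and $Z=\{z_1,\ldots,z_k\}$ with $p_0<z_1<p_1<\cdots<z_k<p_k$. The case $k=0$ is allowed. The indicator function of a set $P$ is denoted by $\one_P$.

\begin{definition}\label{def:system}
An \emph{interlacing system} on $F$ assigns finite sets $P(v),Z(v)\subset\R$ to each vertex $v$ in such a way that
\begin{itemize}
\item[(S1)] $P(v)$ interlaces $Z(v)$;
\item[(S2)] the function $\mu_v=\sum_{u\in F_v}(\one_{P(u)}-\one_{Z(u)})$ is nonnegative;
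\item[(S3)] $P(c)\cap Z(v)\neq\emptyset$ for every child $c$ of $v$.
\end{itemize}
Its \emph{spectrum} is the multiset with multiplicity function $\sum_{u\in V}(\one_{P(u)}-\one_{Z(u)})$.
\end{definition}

\begin{lemma}\label{lem:equiv}
Let $\lambda_1<\cdots<\lambda_q$. There is an interlacing system on $F$ with spectrum $\{\lambda_1^{[m_1]},\ldots,\lambda_q^{[m_q]}\}$ if and only if $(m_1,\ldots,m_q)$ is the gain list of a pebbling of $F$.
\end{lemma}

\begin{proof}
Given a pebbling, choose $x_1<\cdots<x_N$ so that $x_i=\lambda_j$ when step $i$ is the $j$th step with positive gain. Put $x_i$ in $P(v)$ if step $i$ fills $v$, and in $Z(v)$ if it vacates $v$. Each vertex is alternately filled and vacated, starting empty and ending full, which gives (S1). Moreover,
\begin{equation}\label{eq:mu}
\mu_v(x_i)=|X_i\cap F_v|-|X_{i-1}\cap F_v|.
\end{equation}
Hence (S2) is equivalent to (P1), (S3) is equivalent to (P2), and the multiplicity of $x_i$ in the spectrum is the gain of step $i$.

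Conversely, given a system, let $x_1<\cdots<x_N$ be the numbers that appear in it. Let $X_0=\emptyset$, and let $X_i$ consist of the vertices $v$ for which an odd number of elements of $P(v)\cup Z(v)$ are at most $x_i$. By (S1), we have $X_N=V$, and step $i$ fills $v$ precisely when $x_i\in P(v)$ and vacates $v$ precisely when $x_i\in Z(v)$. So~\eqref{eq:mu} holds, and the same equivalences apply.
\end{proof}

A \emph{slide} is a step that moves one pebble from a vertex to an empty child. It has gain zero and crosses one edge.

\begin{lemma}\label{lem:slide}
Let $X,Y\subseteq V$ satisfy $|X|=|Y|$, and suppose that $f(v)=|Y\cap F_v|-|X\cap F_v|$ is nonnegative for all $v$. Then $X$ can be turned into $Y$ by a sequence of slides that crosses the edge above every vertex $c$ with $f(c)>0$.
\end{lemma}

\begin{proof}
We use induction on $\sum_vf(v)$. Note that $f$ vanishes at the roots and that
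$$\one_Y(v)-\one_X(v)=f(v)-\sum_{c\text{ child of }v}f(c).$$
If $f=0$, then $X=Y$. Otherwise there is a descending path $v_0,\ldots,v_k$, with $k\ge1$, such that $f(v_0)=0$, $f$ is positive at $v_1,\ldots,v_k$, and $f$ vanishes at all children of $v_k$. The identity gives $v_0\in X$ and $v_k\notin X$, so that $v_{i-1}\in X$ and $v_i\notin X$ for some $i$. Sliding a pebble from $v_{i-1}$ to $v_i$ lowers $f(v_i)$ by one and leaves the other values of $f$ unchanged.
\end{proof}

\begin{example}\label{ex:butterfly}
Let $F$ have a root $r$ with children $c$ and $c'$, whose only children are the leaves $\ell$ and $\ell'$, respectively. Then $G(F)$ consists of two triangles that share the vertex $r$. The sequence
$$\emptyset,\ \{r\},\ \{c\},\ \{\ell\},\ \{\ell,c,r,c'\},\ \{\ell,c,r,\ell'\},\ \{\ell,c,c',\ell'\},\ V$$
is a pebbling with gain list $(1,3,1)$. Taking $x_i=i$, we obtain the following system, whose spectrum is $\{1,4^{[3]},7\}$.
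$$\begin{array}{c|ccccc}
v&r&c&\ell&c'&\ell'\\ \hline
P(v)&\{1,4,7\}&\{2,4\}&\{3\}&\{4,6\}&\{5\}\\
Z(v)&\{2,6\}&\{3\}&\emptyset&\{5\}&\emptyset
\end{array}$$
\end{example}

\begin{example}\label{ex:four}
The periodic choice of weights in~\cite{AHLST} has a counterpart on every forest. Fix $\lambda_1<\lambda_2<\lambda_3<\lambda_4$. For a vertex $v$ that is not a leaf, put $P(v)=\{\lambda_1,\lambda_3\}$ and $Z(v)=\{\lambda_2\}$ if its depth is even, and put $P(v)=\{\lambda_2,\lambda_4\}$ and $Z(v)=\{\lambda_3\}$ if its depth is odd. For a leaf $c$, put $Z(c)=\emptyset$, and let $P(c)=Z(v)$ if $c$ has a parent $v$ and $P(c)=\{\lambda_1\}$ otherwise. Then $Z(v)\subseteq P(c)$ for every child $c$ of $v$, and $\mu_v\ge\one_{P(v)}$ by induction. So this is an interlacing system, and its spectrum has at most four distinct elements.
\end{example}

\section{Spectral Reduction}\label{sec:red}

The next lemma is classical, see~\cite[Section 4.3]{HJ}, and bordering arguments of this kind were applied to $q(G)$ by Abiad et al.~\cite{border}. We include the proof because we need the eigenvectors. For a finite set $P\subset\R$, write $\pi_P(x)=\prod_{p\in P}(x-p)$.

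\begin{lemma}\label{lem:border}
Let $B$ be a real symmetric matrix with an orthonormal eigenbasis $\mathcal{B}$. Let $Z$ be a set of eigenvalues of $B$ and, for each $z\in Z$, let $\theta_z\in\mathcal{B}$ have eigenvalue $z$. Given $a\in\R$ and numbers $w_z>0$, put
$$b=\sum_{z\in Z}\sqrt{w_z}\,\theta_z,\qquad M=\begin{pmatrix}a&b^T\\ b&B\end{pmatrix},$$
and let $e$ be the first coordinate vector.
\begin{itemize}
\item[(a)] There is a set $P$ interlacing $Z$ such that
\begin{equation}\label{eq:secular}
x-a-\sum_{z\in Z}\frac{w_z}{x-z}=\frac{\pi_P(x)}{\pi_Z(x)}.
\end{equation}
Every set $P$ that interlaces $Z$ arises in this way, with
$$a=\sum_{p\in P}p-\sum_{z\in Z}z\qquad\text{and}\qquad w_z=-\frac{\pi_P(z)}{\pi_Z'(z)}>0.$$
\item[(b)] For $p\in P$, the number $\rho_p=\pi_Z(p)/\pi_P'(p)$ is positive, and
$$\eta_p=\sqrt{\rho_p}\,\Big(e+\sum_{z\in Z}\frac{\sqrt{w_z}}{p-z}\,\theta_z\Big)$$
is a unit eigenvector of $M$ with eigenvalue $p$. These vectors and the vectors of $\mathcal{B}\setminus\{\theta_z:z\in Z\}$ form an orthonormal eigenbasis of $M$.
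\end{itemize}
\end{lemma}

\begin{proof}
The left-hand side $g(x)$ of~\eqref{eq:secular} increases from $-\infty$ to $\infty$ on each component of $\R\setminus Z$, so its zeros form a set $P$ that interlaces $Z$. Since $g\pi_Z$ is a monic polynomial of degree $|Z|+1$, it equals $\pi_P$. Conversely, if $P$ interlaces $Z$, then the partial fraction expansion of $\pi_P/\pi_Z$ gives the stated values of $a$ and $w_z$. Each $w_z$ is positive because $P$ has exactly one more element above $z$ than $Z$ has.

For (b), let $y=e+\sum_z\sqrt{w_z}\,\theta_z/(p-z)$. A direct computation gives $(M-pI)y=-g(p)e=0$ and $\|y\|^2=g'(p)=1/\rho_p$. The vectors $\eta_p$ are mutually orthogonal, as their eigenvalues are distinct. Each remaining vector of $\mathcal{B}$ is orthogonal to $e$ and to all $\theta_z$. Hence it is orthogonal to $b$ and to all $\eta_p$, and it is an eigenvector of $M$. In total we have $|\mathcal{B}|+1$ vectors.
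\end{proof}

Every vector $b$ has the form required by the lemma. It suffices to let $Z$ be the set of eigenvalues on whose eigenspaces $b$ has a nonzero projection, to let $\theta_z$ be the normalized projections, and to extend them to an eigenbasis. This choice of basis is analogous to the twin reduction of Fritscher and Trevisan~\cite{FT} used in~\cite{AHLST}. Eigenvectors with a common eigenvalue behave like twin vertices of equal weight, and after a rotation only one of them is attached to the new vertex.

\begin{corollary}\label{cor:necessary}
If $M\in S(G(F))$, then $\Spec(M)$ is the spectrum of an interlacing system on $F$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:border} to the decomposition~\eqref{eq:block}, and call the resulting sets $P(v)$ and $Z(v)$. They satisfy (S1). By part (b), the spectrum of $M_v$ is obtained from that of $B_v$ by removing one copy of each element of $Z(v)$ and adding $P(v)$. By induction, $\mu_v$ is the multiplicity function of $\Spec(M_v)$. This gives (S2) and shows that the spectrum of the system is $\Spec(M)$.

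Part (b) also shows that $P(v)$ consists of the eigenvalues of $M_v$ that have an eigenvector which is nonzero at $v$. Let $c$ be a child of $v$. Since $b_v(c)\neq0$, we have $\theta_z(c)\neq0$ for some $z\in Z(v)$. The restriction of $\theta_z$ to $F_c$ is then an eigenvector of $M_c$, with eigenvalue $z$, that is nonzero at $c$. Thus $z\in P(c)$, which proves (S3).
\end{proof}

\begin{example}
Lemma~\ref{lem:border} may also be applied from the leaves up. For the system of Example~\ref{ex:butterfly}, with the vertices in the order $r,c,\ell,c',\ell'$ and with $s=\sqrt5/2$, it produces the matrix
$$\begin{pmatrix}4&s&-s&s&s\\ s&3&1&0&0\\ -s&1&3&0&0\\ s&0&0&5&1\\ s&0&0&1&5\end{pmatrix}\in S(G(F)),$$
whose spectrum is $\{1,4^{[3]},7\}$.
\end{example}

\begin{example}\label{ex:cancel}
This procedure can fail to give the right graph. Let $F$ be the path $\ell\prec c\prec v$, so that $G(F)=K_3$, and take
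$$P(\ell)=Z(c)=\{0\},\qquad P(c)=Z(v)=\{-1,1\},\qquad P(v)=\{-2,0,2\}.$$
The unit eigenvectors of $M_c$ are $(e_c\pm e_\ell)/\sqrt2$, up to sign, and $w_{-1}=w_1=3/2$ at the vertex $v$. However the signs are chosen, $b_v$ equals $\pm\sqrt3\,e_c$ or $\pm\sqrt3\,e_\ell$, and an edge is missing. On the other hand, the numbers $-1$ and $1$ do not belong to the final spectrum, so we are free to move them.
\end{example}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

In view of Lemma~\ref{lem:equiv} and Corollary~\ref{cor:necessary}, it remains to realize the spectrum of a given interlacing system by a matrix in $S(G(F))$. We fix such a system, and begin with an outline. Each eigenvalue that a vertex takes from its descendants will offer some freedom. If it is shared by several siblings, we can rotate the corresponding eigenvectors, much as generic rotations are used by Levene, Oblak and \v{S}migoc~\cite{LOS}. If it is not, we can move the eigenvalue itself, as suggested by Example~\ref{ex:cancel}. Every required entry of the matrix becomes a sum of terms that depend on these parameters, and we show that the terms are linearly independent.

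A \emph{token} is a pair $(u,p)$ with $p\in P(u)$. We say that it is \emph{created} at $u$ and that its \emph{value} is $p$. Process the vertices so that children precede their parents. For each $z\in Z(v)$, let $v$ \emph{use} one token of value $z$ that was created in $F_v\setminus\{v\}$ and has not been used before. This is possible, because the number of such tokens is
$$\sum_{c\text{ child of }v}\mu_c(z)=\mu_v(z)+1\ge1.$$
If $z\in P(c)$ for some child $c$ of $v$, we require the chosen token to be one created at a child of $v$; all of those are still available. At the end, the values of the unused tokens form the spectrum of the system.

If $z\in Z(v)$ and at least two children $c$ of $v$ satisfy $z\in P(c)$, then the tokens $(c,z)$ of these children form a \emph{bag}. Distinct bags are disjoint. A token is \emph{free} if it is used and lies in no bag.

We associate a variable $t_\tau$ with each free token $\tau$. Put $x_\tau=t_\tau$ if $\tau$ is free, and let $x_\tau$ be the value of $\tau$ otherwise. From now on,
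$$P(v)=\{x_\tau:\tau\text{ is created at }v\},\qquad Z(v)=\{x_\tau:\tau\text{ is used by }v\}.$$
The inequalities in (S1) are strict, so they remain valid for all $t=(t_\tau)$ in an open box $\Omega$ around the original values. If $\sigma$ is created at $v$ and $\tau$ is used by $v$, define
\begin{equation}\label{eq:rhow}
\rho_\sigma=\frac{\pi_{Z(v)}(x_\sigma)}{\pi_{P(v)}'(x_\sigma)},\qquad
w_\tau=-\frac{\pi_{P(v)}(x_\tau)}{\pi_{Z(v)}'(x_\tau)}.
\end{equation}
These are rational functions of $t$, and they are positive on $\Omega$. For each bag $\beta$, take a matrix $O^\beta\in SO(|\beta|)$ whose rows and columns are indexed by $\beta$. Our parameter space is the connected real analytic manifold
$$\mathcal{P}=\Omega\times\prod_\beta SO(|\beta|).$$

For a point of $\mathcal{P}$, define vectors in $\R^V$, from the leaves up, by
\begin{align}
\eta_\sigma&=\sqrt{\rho_\sigma}\,\Big(e_v+\sum_{\tau\text{ used by }v}\frac{\sqrt{w_\tau}}{x_\sigma-x_\tau}\,\theta_\tau\Big)\qquad\text{if $\sigma$ is created at $v$},\label{eq:eta}\\
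\theta_\tau&=\begin{cases}\sum_{\sigma\in\beta}O^\beta_{\sigma\tau}\,\eta_\sigma&\text{if $\tau$ lies in the bag $\beta$},\\ \eta_\tau&\text{if $\tau$ lies in no bag}.\end{cases}\label{eq:theta}
\end{align}
If $\tau$ is created in $F_v\setminus\{v\}$, then so is every token in the same bag. Hence the recursion is well defined, $\theta_\tau$ is supported in $F_v\setminus\{v\}$ for every such $\tau$, and $\eta_\sigma$ is supported in $F_v$ when $\sigma$ is created at $v$. Finally, let $M$ be the symmetric matrix given by~\eqref{eq:block} with
\begin{equation}\label{eq:M}
M_{vv}=\sum_{p\in P(v)}p-\sum_{z\in Z(v)}z,\qquad b_v=\sum_{\tau\text{ used by }v}\sqrt{w_\tau}\,\theta_\tau,
\end{equation}
and with zeros at the nonadjacent pairs of $G(F)$. Its entries are real analytic functions on $\mathcal{P}$.

\begin{lemma}\label{lem:spectrum}
At every point of $\mathcal{P}$, the spectrum of $M$ is the spectrum of the original system.
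\end{lemma}

\begin{proof}
We show by induction that $M_v$ has an orthonormal eigenbasis formed by
\begin{itemize}
\item the vectors $\eta_\sigma$, with eigenvalues $x_\sigma$, where $\sigma$ is created at $v$;
\item the vectors $\theta_\tau$, with eigenvalues $x_\tau$, where $\tau$ is created in $F_v\setminus\{v\}$ and is not used by any vertex of $F_v$.
\end{itemize}
The bases of the children of $v$ together form an orthonormal eigenbasis of $B_v$. In it, replace $\eta_\sigma$ by $\theta_\sigma$ for all tokens $\sigma$ created at children of $v$. The tokens of a bag have a common constant value, so the result is again an orthonormal eigenbasis. It contains the vectors $\theta_\tau$ of the tokens used by $v$, and these have distinct eigenvalues. The claim now follows from Lemma~\ref{lem:border}, by~\eqref{eq:rhow}, \eqref{eq:eta} and~\eqref{eq:M}. This includes the case of a leaf, where $B_v$ is empty.

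Applying the claim to the roots, we see that the eigenvalues of $M$ are the numbers $x_\tau$ with $\tau$ unused. Unused tokens are not free, so they keep their original values.
\end{proof}

For a free token $\tau$, put $H_\tau=\rho_\tau w_\tau$. The next lemma is the reason why cancellations such as the one in Example~\ref{ex:cancel} cannot persist.

\begin{lemma}\label{lem:radicals}
The functions $\prod_{\tau\in I}\sqrt{H_\tau}$ on $\Omega$, where $I$ ranges over all sets of free tokens, are linearly independent over the field $\R(t)$ of rational functions.
\end{lemma}

\begin{proof}
The square roots lie in the fraction field of the ring of real analytic functions on $\Omega$, which contains $\R(t)$. We use the following standard case of Kummer theory~\cite[Chapter VI, \S8]{Lang}. Let $H_1,\ldots,H_s$ be elements of a field $K$ of characteristic zero, and suppose that no nonempty subfamily has a product that is a square in $K$. Then $K(\sqrt{H_1},\ldots,\sqrt{H_s})$ has degree $2^s$ over $K$, so that the $2^s$ products of the square roots form a basis. It therefore suffices to prove that $\prod_{\tau\in I}H_\tau$ is not a square in $\R(t)$ when $I\neq\emptyset$.

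Fix a point $t^0\in\Omega$ whose coordinates differ from each other and from all the constants $x_\kappa$. Let $\tau\in I$ be the token with the smallest coordinate $t^0_\tau$, and suppose that it is created at $u$ and used by $v$. By~\eqref{eq:rhow},
$$H_\tau=-\prod_{y\in(P(u)\cup Z(u))\setminus\{t_\tau\}}(t_\tau-y)^{\pm1}\prod_{y\in(P(v)\cup Z(v))\setminus\{t_\tau\}}(t_\tau-y)^{\pm1},$$
where each $y$ is a constant or another variable. We count the factors for which $y<t_\tau$ at the point $t^0$. Since $t_\tau\in P(u)$, condition (S1) shows that the first product has an even number of them. Since $t_\tau\in Z(v)$, the second has an odd number. Consequently there is a $y$, with $y<t_\tau$ at $t^0$, such that the irreducible polynomial $t_\tau-y$ has odd exponent in $H_\tau$.

Now let $\tau'\in I\setminus\{\tau\}$. Every factor of $H_{\tau'}$ has the form $t_{\tau'}-y'$. Such a factor can be a scalar multiple of $t_\tau-y$ only if $y=t_{\tau'}$, and this is excluded because $t^0_{\tau'}>t^0_\tau$. So $t_\tau-y$ has odd exponent in the whole product, which is therefore not a square.
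\end{proof}

\begin{lemma}\label{lem:entries}
If $u\prec v$, then $M_{uv}$ is not identically zero on $\mathcal{P}$.
\end{lemma}

\begin{proof}
A \emph{route} consists of vertices $u=v_0\prec v_1\prec\cdots\prec v_k=v$ and tokens $\sigma_1,\tau_1,\ldots,\sigma_k,\tau_k$ such that, for each $i$,
\begin{itemize}
\item $\sigma_i$ is created at $v_{i-1}$ and $\tau_i$ is used by $v_i$;
\item either $\sigma_i$ and $\tau_i$ lie in a common bag $\beta$, or $\sigma_i=\tau_i$ is free.
\end{itemize}
Put $o_i=O^\beta_{\sigma_i\tau_i}$ in the first case and $o_i=1$ in the second. Start from $M_{uv}=b_v(u)$ in~\eqref{eq:M} and substitute~\eqref{eq:theta} and~\eqref{eq:eta} repeatedly. The entry $\eta_\sigma(u)$ equals $\sqrt{\rho_\sigma}$ if $\sigma$ is created at $u$, and it is zero unless $\sigma$ is created at $u$ or at an ancestor of $u$. We obtain
\begin{equation}\label{eq:routes}
M_{uv}=\sum_{\text{routes}}\ \prod_{i=1}^{k}o_i\sqrt{\rho_{\sigma_i}w_{\tau_i}}\ \prod_{i=1}^{k-1}\frac{1}{x_{\sigma_{i+1}}-x_{\tau_i}}.
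\end{equation}

There is at least one route. Indeed, let $v_0,\ldots,v_k$ be the path from $u$ to $v$ in $F$. By (S3), there is a number $z_i\in P(v_{i-1})\cap Z(v_i)$ in the original system. Let $\sigma_i=(v_{i-1},z_i)$, and let $\tau_i$ be the token of value $z_i$ used by $v_i$. We chose $\tau_i$ among the tokens created at children of $v_i$. So either $\sigma_i$ and $\tau_i$ lie in a common bag, or they coincide and are free.

The tokens of a bag $\beta$ are created at distinct siblings, so at most one of them is created on the path from $u$ to its root. Thus~\eqref{eq:routes} involves at most one row of $O^\beta$, and each term contains at most one entry of this row. It also follows that $\sigma_i$ is determined by $\tau_i$. Since $v_i$ is the vertex that uses $\tau_i$, a route is determined by the set $\{\tau_1,\ldots,\tau_k\}$. We split this set into the set $A$ of its tokens that lie in bags and the set $I$ of its free tokens.

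Suppose that $M_{uv}$ vanishes identically. A row of $O^\beta$ ranges over the whole unit sphere of $\R^{|\beta|}$, as $|\beta|\ge2$, and on this sphere the constant $1$ and the coordinate functions are linearly independent. Different bags have independent parameters. Hence the products $\prod_io_i$ that correspond to different sets $A$ are linearly independent, and the coefficient of each of them in~\eqref{eq:routes} vanishes on $\Omega$.

Fix a set $A$ that comes from some route. The positive factors $\sqrt{\rho_{\sigma_i}w_{\tau_i}}$ with $\tau_i\in A$ are common to all routes with this set $A$. After dividing by them, we are left with an identity
$$\sum_{I}R_I(t)\prod_{\tau\in I}\sqrt{H_\tau(t)}=0\qquad(t\in\Omega).$$
The sum is nonempty, each set $I$ comes from a single route, and each $R_I$ is a nonzero rational function, namely the last product in~\eqref{eq:routes}. This contradicts Lemma~\ref{lem:radicals}.
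\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity follows from Corollary~\ref{cor:necessary} and Lemma~\ref{lem:equiv}. Conversely, if $(m_1,\ldots,m_q)$ is a gain list, then Lemma~\ref{lem:equiv} gives an interlacing system with spectrum $\{\lambda_1^{[m_1]},\ldots,\lambda_q^{[m_q]}\}$. By Lemma~\ref{lem:spectrum}, the matrix $M$ constructed above has this spectrum at every point of $\mathcal{P}$. By Lemma~\ref{lem:entries}, each entry $M_{uv}$ with $u\prec v$ is a nonzero real analytic function on the connected manifold $\mathcal{P}$, so its zero set has measure zero. Therefore $M\in S(G(F))$ at almost every point of $\mathcal{P}$.
\end{proof}

\section{Algorithm}\label{sec:alg}

A pebbling may contain many steps of gain zero. The next lemma shows that it is enough to record the position just before and just after each step of positive gain.

\begin{lemma}\label{lem:table}
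A list $(m_1,\ldots,m_q)$ of positive integers is a gain list of $F$ if and only if there are sets $\emptyset=Y_1,Y_2,\ldots,Y_{2q}=V$ such that, writing $\chi_v(i)=\one_{Y_i}(v)$ and $n_v(i)=|Y_i\cap F_v|$,
\begin{itemize}
\item[(a)] the vector $n_v$ is nondecreasing for every $v$;
\item[(b)] $(|Y_1|,\ldots,|Y_{2q}|)=(0,N_1,N_1,\ldots,N_{q-1},N_{q-1},N_q)$, where $N_j=m_1+\cdots+m_j$;
\item[(c)] for every child $c$ of a vertex $v$, either $n_c(2j)<n_c(2j+1)$ for some $j$, or $\chi_v(2j-1)>\chi_v(2j)$ and $\chi_c(2j-1)<\chi_c(2j)$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Given a pebbling, let $Y_{2j-1}$ and $Y_{2j}$ be the sets just before and just after its $j$th step of positive gain. Then (a) and (b) are clear. If the edge between $v$ and $c$ is crossed in a step of positive gain, the second alternative in (c) holds. Otherwise it is crossed in a step between $Y_{2j}$ and $Y_{2j+1}$ for some $j$. This step fills $c$, and the subtrees of the children of $c$ lose no pebbles, so the first alternative holds. For the converse, pass from $Y_{2j-1}$ to $Y_{2j}$ in one step, and from $Y_{2j}$ to $Y_{2j+1}$ by the slides of Lemma~\ref{lem:slide}.
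\end{proof}

Since $n_v=\chi_v+\sum_cn_c$, where $c$ runs over the children of $v$, these conditions can be tested from the leaves up. Let $\mathcal{X}$ be the set of vectors $\chi\in\{0,1\}^{2q}$ with $\chi(1)=0$ and $\chi(2q)=1$.

\begin{algorithm}[H]
\caption{Deciding whether $(m_1,\ldots,m_q)$ occurs in $S(G(F))$.}\label{alg}
\begin{algorithmic}
\Require a rooted forest $F$ and positive integers $m_1,\ldots,m_q$ with sum $n$.
\For{each vertex $v$, children before parents, and each $\chi_v\in\mathcal{X}$}
\State $\mathcal{A}\gets\{\chi_v\}$
\For{each child $c$ of $v$}
\State $\mathcal{C}\gets\{n_c: n_c\in\mathcal{N}(c,\chi_c)$ for some $\chi_c\in\mathcal{X}$, and $n_c,\chi_c,\chi_v$ satisfy (c)$\}$
\State $\mathcal{A}\gets\{y+y':y\in\mathcal{A},\ y'\in\mathcal{C}\}$
\EndFor
\State $\mathcal{N}(v,\chi_v)\gets$ the set of nondecreasing vectors in $\mathcal{A}$
\EndFor
\State Accept if the vector in (b) is a sum of one vector of $\bigcup_\chi\mathcal{N}(r,\chi)$ for each root $r$.
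\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By induction, $\mathcal{N}(v,\chi_v)$ is the set of vectors $n_v$ that arise from choices of $\chi_u\in\mathcal{X}$, for $u\prec v$, satisfying (a) and (c) of Lemma~\ref{lem:table} within $F_v$. So Algorithm~\ref{alg} is correct, by Lemma~\ref{lem:table} and Theorem~\ref{main}. All sets of vectors have at most $(n+1)^{2q}$ elements, and the final sum may also be formed one root at a time, so the running time is $n^{O(q)}$. The sets $Y_1,\ldots,Y_{2q}$ are a certificate of polynomial size. This proves (a).

We have $q(G)\le4$ by~\cite{cographs}, or by Example~\ref{ex:four} and Theorem~\ref{main}. Thus (b) follows by testing all lists with at most three entries. For (c), let $k=\max_iq(G_i)$. Clearly $q(G)\ge k$. Each component is spectrally arbitrary, so it has a matrix with all eigenvalues in $\{1,\ldots,k\}$, and the direct sum of these matrices gives $q(G)\le k$.
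\end{proof}

For particular families, the pebblings can be analyzed by hand. We illustrate this with complete split graphs.

\begin{corollary}\label{cor:split}
Let $G$ be the join of a clique of order $k\ge2$ and an independent set of order $a\ge1$. A multiset of $k+a$ real numbers is the spectrum of a matrix in $S(G)$ if and only if its least element and its greatest element both have multiplicity at most $k$.
\end{corollary}

\begin{proof}
The forest is a path $s_1,\ldots,s_k$, rooted at $s_1$, with $a$ leaves attached to $s_k$. By (P1), a leaf is filled only once, and by (P2) this happens in a step that vacates $s_k$. The first and the last steps of positive gain vacate nothing, so they fill only vertices of the path. Hence $m_1\le k$ and $m_q\le k$.

Conversely, assume these inequalities, so that $q\ge2$ and $N_{q-1}\ge a$. Begin by filling $s_1,\ldots,s_{m_1}$. If $m_1\ge a$, use Lemma~\ref{lem:slide} to move the pebbles to the $a$ leaves and the $m_1-a$ lowest vertices of the path. If $m_1<a$, move them to $s_k$ and $m_1-1$ leaves. In both cases $F_{s_i}$ gains pebbles for each $i\ge2$, so all edges of the path are crossed.

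Suppose that, after $j-1$ positive gains, we have $N_{j-1}<a$ and the pebbles occupy $s_k$ and $N_{j-1}-1$ leaves. Then $j<q$. In the next step we vacate $s_k$. If $N_j<a$, we also fill $s_{k-1}$ and $m_j$ leaves, and afterwards slide the pebble from $s_{k-1}$ to $s_k$. If $N_j\ge a$, we fill all remaining leaves and $N_j-a\le k-1$ of the vertices $s_1,\ldots,s_{k-1}$. Either way, the gain is $m_j$ and (P1) holds. Once all leaves are filled, every edge has been crossed, and the remaining gains are obtained by filling empty vertices of the path.
\end{proof}

\section{Final Remarks}\label{sec:final}

Theorem~\ref{main} describes all spectra of all trivially perfect graphs, and in particular of all threshold graphs. The proof of Corollary~\ref{cor:necessary} applies without change to complex Hermitian matrices, so these give no additional spectra. We also note that $\pi_{P(v)}(x)/\pi_{Z(v)}(x)$ is the pivot at $v$ when $xI-M$ is eliminated from the leaves up. The pebbles therefore mark the positive pivots as $x$ increases. Signs of pivots are also the basis of the eigenvalue location algorithm of Jacobs, Trevisan and Tura~\cite{JTT}.

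Algorithm~\ref{alg} runs in polynomial time only when $q$ is bounded. We do not know whether gain lists can be recognized in polynomial time in general, even for threshold graphs.

A second question concerns cographs, for which no rule that depends only on multiplicities can suffice. For instance, a matrix of rank two in $S(K_{3,3})$ has zero diagonal, so the list $(1,4,1)$ forces $\lambda_1+\lambda_3=2\lambda_2$. It would be interesting to know whether the spectra of a cograph are always described by finitely many linear equations and inequalities.

Finally, trivially perfect graphs are interval graphs, and so are caterpillars, which are spectrally arbitrary by~\cite{JW}. We ask whether every interval graph is spectrally arbitrary.

\end{document}
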